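\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{example}{\smallskip\noindent{\bf Example.}}{\smallskip\par}
\newenvironment{remarks}{\smallskip\noindent{\bf Remarks.}}{\smallskip\par}
\newenvironment{proof}{\noindent{\em Proof.}}{ $\Box$\smallskip\par}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{On the arc filtration for surface singularities\\ with a non-reduced tangent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

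\begin{document}
\maketitle

\begin{abstract}
Ebeling and Gusein-Zade computed the Poincar\'e series of the arc filtration for double points of surfaces and for hypersurfaces with a reduced tangent cone. We give a closed formula for isolated surface singularities in $\CC^3$, of any multiplicity, whose projectivized tangent cone is a double line plus a reduced curve transversal to it. We then determine all tangent cones for which the series depends only on the resolution graph: they are the reduced ones, the ones just described, and the double smooth conic. For every other cone the series jumps in an equisingular family. As an application we treat the class ${\bf V}$ of Arnold's lists.
\end{abstract}

\section*{Introduction}

Let $(V,0)=\{f=0\}\subset(\CC^3,0)$ be an isolated surface singularity and let $\mm$ be the maximal ideal of $\OO_{V,0}$. Denote by $F_k\supset\mm^k$ the ideal of germs which have order at least $k$ on every arc $(\CC,0)\to(V,0)$. These ideals form the {\em arc filtration} of W.~Ebeling and S.~M.~Gusein-Zade \cite{EG1}. Its Poincar\'e series is
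$$P_V(t)=\sum_{k\ge0}\dim(F_k/F_{k+1})\,t^k.$$
Let $f_d$ be the initial form of $f$. By the tangent cone we mean the divisor $C=\{f_d=0\}$ in $\PP^2$.

In \cite{EG2} the series was found in two situations. If $d=2$, it is obtained from a series in several variables attached to a resolution of the branch curve \cite[Theorem~1]{EG2}. If $C$ is reduced, it equals $(1-t^d)/(1-t)^3$ \cite[Theorem~2]{EG2}. This gave the series for a large part of Arnold's lists \cite[Theorem~3]{EG2}, but not for the class ${\bf V}$, where $f_3=x^2y$.

In both situations the answer depends on discrete data only. We determine how far this remains true. Take a resolution $X\to V$ such that $\mm\OO_X=\OO_X(-\sum m_EE)$ and $\sum E$ has simple normal crossings. By the {\em resolution graph} we mean the dual graph with the genera, the self-intersection numbers and the multiplicities $m_E$, up to blow-ups. Theorems~\ref{T2} and \ref{T3} together say the following.

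\smallskip
{\em For the singularities with a given tangent cone $C$, the series $P_V(t)$ is determined by the resolution graph if and only if
\begin{itemize}
\item[{\rm (a)}] $C$ is reduced, or
\item[{\rm (b)}] $C=2Q+C'$, where $Q$ is a line and $C'$ is a reduced, possibly empty, curve transversal to $Q$, or
\item[{\rm (c)}] $C=2Q$, where $Q$ is a smooth conic.
\end{itemize}}

In case (b) we give a closed formula (Theorem~\ref{T1}), which extends the result of \cite{EG2} on double points to arbitrary multiplicity. Thus the series is now known for all singularities of multiplicity at most 3, except those with $f_3=x^3$, and for these no formula in terms of the graph exists. The non-simple singularities listed in \cite{EG2} have only three different series. The class ${\bf V}$ already has infinitely many (Theorem~\ref{T4}).

The multi-variable Poincar\'e series of a resolution is known to depend on the analytic structure in general, see \cite{CHR,N}. The series $P_V(t)$ retains only a small part of it \cite[Proposition~2]{EG1}, so those results do not decide our question.

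\section{Tangent cones with a double line}

In this section $C=2Q+C'$, where $Q$ is a smooth curve of degree $\delta\le2$ and $C'$ is a reduced curve of degree $e\ge0$ meeting $Q$ in $\delta e$ distinct points. Conics are included for later use.

Let $Y\to V$ be the blow-up of the origin. The curve $C$ is a Cartier divisor in $Y$, defined locally by a linear form $z$. Arcs on $Y$ are always centred on $C$ and not contained in $C$. We allow formal arcs. This changes nothing, since having order $\ge k$ on all arcs means vanishing to order $k$ along all components $E$ of a resolution \cite[Proposition~1]{EG1}.

Near a point $p\in Q\setminus C'$ the Morse lemma gives $Y$ an equation $u^2=D(s,z)$ with $z\mid D$. Near $p\in Q\cap C'$ the curve $C$ is $\xi^2s=0$. Removing terms of the Jacobian ideal $(\xi s,\xi^2)$ order by order in $z$, we bring the equation of $Y$ to the form
\begin{equation}\label{nf}
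\xi^2s+2\xi\,a(z)+b(s,z)=0,\qquad z\mid a,\quad z\mid b.
\end{equation}
Here and below in this section, functions are formal series in $z$ whose coefficients are holomorphic on a common small polydisc. Put $u=\xi s+a$ and $D=a^2-sb$. Then again $u^2=D$, and the map from $Y$ to the surface $W_p=\{u^2=D\}$ is an isomorphism over $s\ne0$. For $p\notin C'$ let $W_p$ be the germ of $Y$.

Write $D=z^ND'$ with $z\nmid D'$. The number $N\ge1$ does not depend on $p$, since $u^2=z^N$ is the transversal type of $Y$ along $Q$. As $Y$ is smooth outside $C$, equation (\ref{nf}) is not divisible by $s$, and $D'$ is reduced.

Suppose that $N$ is odd. A {\em disc} of depth $n\ge1$ at $p$ is a set $\Delta=\psi+z^n\CC[[z]]$ with $\psi\in z\CC[z]$. It defines the valuation
$$w_\Delta(h)=\ord_z h(\psi+\sigma z^n,z),\qquad \sigma\in\CC\ \mbox{general}.$$
A {\em leaf} is a maximal disc $\ell$ for which $w_\ell(D)$ is even. There are finitely many leaves in all (Lemma~\ref{L2}). Let $n_\ell$ be the depth of $\ell$ and put $b_\ell=w_\ell(D)/2$. Let $\langle\ell,\ell'\rangle$ be the depth of the smallest disc containing $\ell$ and $\ell'$, and $0$ for leaves at different points. For $\eps\in\{0,1\}$ and $n\ge0$ put
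$$\beta_\eps(n)=\max_{(x_{\ell'})}\ \min_\ell\Big(\eps b_\ell+\sum_{\ell'}\langle\ell,\ell'\rangle x_{\ell'}\Big),$$
where the $x_{\ell'}$ are non-negative integers with sum $n$. If there are no leaves, put $\beta_\eps(n)=\infty$.

\begin{theorem}\label{T1}
Let $Q$ be a line. If $N$ is even, then
$$P_V(t)=\frac{1+t+\dots+t^e+t^{e+1+N/2}}{(1-t)^2}.$$
If $N$ is odd, then
$$P_V(t)=\frac{t+\dots+t^e}{(1-t)^2}+\sum_{0\le n\le j}t^{\,j+\min(j,\,\beta_0(n))}+\sum_{0\le n<j-e}t^{\,j+\min(j+N,\,\beta_1(n))}.$$
\end{theorem}

\begin{remarks}
{\bf 1.} For $e=0$ the surface is the stabilization of a plane curve of multiplicity $N+2$, and $D'$ defines the strict transform of this curve. This case contains \cite[Corollary~1]{EG2}.\newline
{\bf 2.} The numbers $\beta_0(n)$ are tree factorials in the spirit of Bhargava \cite{Bh} and Amini \cite{Am}.
\end{remarks}

\begin{example}
Let $f=f_d+f_{d+1}$ with $f_{d+1}$ general. Then $N=1$, and there are $2e+3$ leaves, at distinct points, with $n_\ell=b_\ell=1$. Hence $\beta_\eps(n)=\eps+\lfloor n/(2e+3)\rfloor$ and
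$$P_V(t)=\frac{t+\dots+t^e}{(1-t)^2}+\frac{1-t^{2e+3}}{(1-t)^2(1-t^{e+2})}.$$
For $e=0$ this is the series of $D_4$ found in \cite{EG1}.
\end{example}

Let $\cF_k\subset\OO_Y$ be the sheaf of functions of order $\ge k$ on all arcs. We have $z^j\OO_Y/z^{j+1}\OO_Y=\OO_C(j)$ and $H^0(\OO_C(j))=\mm^j/\mm^{j+1}$. By induction $H^0(\OO_Y/z^k\OO_Y)=\OO_{V,0}/\mm^k$, and therefore
$$F_k/\mm^k=H^0(\cF_k/z^k\OO_Y).$$
Fix $k\ge1$. At a point $p\in Q$ let $R$ be the ring of functions of $(s,z)$, and let $J_\eps$ be the ideal of those $h\in R$ for which $u^\eps h$ has order $\ge k$ on all arcs of $W_p$ centred on $z=0$.

\begin{lemma}\label{L1}
The sheaf $\cF_k/z^k\OO_Y$ is supported on $Q$. Its stalk at $p\in Q$ is $J_0/z^kR\,\oplus\,u\cdot J_1/z^kR$.
\end{lemma}

\begin{proof}
Off $Q$ the curve $C$ is reduced, and through each of its smooth points there is an arc with $\ord z=1$. This gives the first assertion. On $W_p$ a function $h_0+uh_1$ has order $\ge k$ on all arcs only if both summands do, because of the involution $u\mapsto-u$ (this is the argument of \cite[Lemma~1]{EG2}). It remains to compare $Y$ with $W_p$ for $p\in C'$.

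Reducing (\ref{nf}) modulo $z$, one sees that a function on $Y$ is uniquely of the form $H+\xi h_2(\xi,z)$, where $H=h_0+uh_1$ with $h_0,h_1\in R$. Along $C'\setminus\{p\}$ equation (\ref{nf}) expresses $s$, and hence $H$, as an element of $\CC[\xi^{-1}][[z]]$. So $z^k\mid h_2$ for every section of $\cF_k$. Since arcs on $Y$ map to arcs on $W_p$, we only have to show that a function $H\in\cF_k$ has order $\ge k$ on all arcs of $W_p$.

Put $\rho=\min(\ord a,\ord b(0,z))<\infty$. On an arc with $\ord s<\rho\ord z$, both $a/s$ and $b/s$ have positive order. Hence so has the root $\xi=(u-a)/s$ of (\ref{nf}), and the arc lifts to $Y$. The other arcs lift to the surface obtained by substituting $s=z^\rho\sigma$, $u=z^\rho v$. On it $z=0$ is the reduced curve $v^2=a_0^2-b_0\sigma$, where $(a_0,b_0)\ne(0,0)$ are the coefficients of $z^\rho$ in $a$ and $b(0,z)$. On each component of this curve, $\xi=(v-a_0)/\sigma$ tends to $0$ as $\sigma\to\infty$. Thus the transversal arcs at the points with large $\sigma$ lift to arcs on $Y$ centred near $p$. It follows that $z^k$ divides $H$ on this surface.
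\end{proof}

For odd $N$ put $\nu=(N+1)/2$ and $c_p=\ord_sD'(s,0)$. Let $\alpha_{\eps,p}(i)$ be the least sum of non-negative integers $x_{\ell'}$ such that $\eps b_\ell+\sum_{\ell'}\langle\ell,\ell'\rangle x_{\ell'}\ge i$ for all $\ell$, where $\ell,\ell'$ run over the leaves at $p$. Put $\alpha_\eps=\sum_p\alpha_{\eps,p}$. Then $\alpha_\eps(i)\le n$ if and only if $\beta_\eps(n)\ge i$.

\begin{lemma}\label{L2}
Let $N$ be odd.

{\rm (i)} There are finitely many leaves, and every point of $Q\cap C'$ carries one.

{\rm (ii)} There is an element $z^jh\in J_\eps$ with $h(s,0)\not\equiv0$ if and only if $2j+\eps N\ge k$. The least order of such an $h(s,0)$ is $\alpha_{\eps,p}(k-j)$.

{\rm (iii)} If $p$ carries a leaf and $i>0$, then $\alpha_{1,p}(i)\le\alpha_{0,p}(i)-1$.

{\rm (iv)} $\alpha_{0,p}(i-\nu)\le\alpha_{1,p}(i)+c_p/2$.
\end{lemma}

\begin{proof}
(i) A disc $\Delta$ corresponds to a free infinitely near point of the $(s,z)$-plane. Let $\mu(\Delta)$ be the multiplicity of the strict transform of $D'$ there. Then $w_\Delta(D)=N+\sum_{\Delta'\supset\Delta}\mu(\Delta')$. The multiplicities of the maximal proper subdiscs of $\Delta$ add up to at most $\mu(\Delta)$, and $\mu\le c_p$ in depth one. So $\mu$ is odd for a leaf, and even and positive for all larger discs. As $D'$ is reduced, $\mu\le1$ in large depth, which gives finiteness. For $p\in C'$ the disc $z^\rho\CC[[z]]$ has $w(D)=2\rho$ and so lies in a leaf.

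(ii) Arcs with $\ord z=2$ at general points of $Q$ force $2j+\eps N\ge k$. This inequality is sufficient for all arcs with $\ord z\ge2$. The arcs with $\ord z=1$ are given by the series $s=\psi(z)$ for which $\ord D(\psi,z)$ is even or infinite. Each such $\psi$ lies in a leaf (around a root of $D'$ the parity eventually alternates), and a general element of a leaf is such a $\psi$. So the remaining conditions are $w_\ell(h)+\eps b_\ell\ge k-j$.

Choose $\psi_\ell\in\ell$. Up to a unit, $h$ is a product of $\ord h(s,0)$ factors $s-\phi$ with Puiseux series $\phi$. Each factor contributes $\min(n_\ell,\ord(\phi-\psi_\ell))$ to $w_\ell(h)$. Replacing $\phi$ by the nearest $\psi_{\ell'}$ lowers none of these numbers and turns them into $\langle\ell,\ell'\rangle$.

(iii) We have $2b_\ell\ge N+2(n_\ell-1)+1\ge2n_\ell$. Lowering one $x_{\ell'}$ by 1 lowers the $\ell$-th sum by at most $n_\ell$.

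(iv) The numbers $\lfloor\mu(\Delta)/2\rfloor$ satisfy the same inequalities between a disc and its subdiscs as the $\mu(\Delta)$. So there is a product $h'$ of at most $c_p/2$ factors $s-\psi$, with exactly $\lfloor\mu(\Delta)/2\rfloor$ of the $\psi$ in each disc $\Delta$ that contains a leaf. Then $w_\ell(h')=b_\ell-\nu$. Multiplication by $h'$ gives the inequality, by the proof of (ii).
\end{proof}

For $0\le j<k$ let $\cI_j\subset\OO_C(j)$ be the image of $\cF_k\cap z^j\OO_Y$. The nilradical of $\OO_C$ is isomorphic to $\OO_Q(-\delta-e)$ and is locally generated by $u$. It gives an exact sequence
$$0\to\cB_j\to\cI_j\to\cA_j\to0,\qquad \cB_j\subset\OO_Q(j-\delta-e),\quad\cA_j\subset\OO_Q(j).$$

If $N$ is even, there are arcs with $\ord z=1$ at the general points of $Q$. Hence $\cA_j=0$, while $\cB_j=\OO_Q(j-\delta-e)$ for $j\ge k-N/2$ and $\cB_j=0$ otherwise.

If $N$ is odd, then $\cA_j\ne0$ exactly when $2j\ge k$, and $\cB_j\ne0$ exactly when $2j+N\ge k$. In these ranges they are line bundles on $Q\cong\PP^1$ of degrees
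\begin{equation}\label{deg}
\deg\cA_j=\delta j-\alpha_0(k-j),\qquad\deg\cB_j=\delta(j-\delta-e)-\alpha_1(k-j),
\end{equation}
which increase with $j$. Let $\kappa$ be the number of points of $Q\setminus C'$ carrying leaves. If $\cA_j\ne0$, Lemma~\ref{L2}\,(i) and (iii) give
\begin{equation}\label{gain}
\deg\cB_j\ge\deg\cA_j-\delta^2+\kappa.
\end{equation}

\begin{lemma}\label{L3}
Suppose that $N$ is even, or $\delta=1$, or $e=0$, or $\kappa\ge1$. Then
$$\dim F_k/\mm^k=\sum_{0\le j<k}h^0(\cI_j).$$
\end{lemma}

\begin{proof}
We have to lift every section of $\cI_j$ to $\cF_k/z^k\OO_Y$. This is possible if $H^1(\cI_{j'})=0$ for all $j'>j$. For even $N$ this holds as soon as $\cI_j$ has a non-zero section.

Let $N$ be odd, and suppose first that $\cA_j$ has a non-zero section. It suffices to have $\deg\cB_{j+1}\ge-1$. This follows from (\ref{deg}) and (\ref{gain}) if $\delta=1$ or $\kappa\ge1$. If $e=\kappa=0$, there are no leaves, and it follows from $j\ge1$.

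In the remaining case the section lies in $\cB_j$, and we may assume $\deg\cB_j\ge0$. At a general point of $Q$ the ideal $(u,z^\nu)$ consists of the functions of order $\ge N$ along the curve over $Q$ in the normalization of $Y$. So it does not depend on the coordinates. Two local choices of $u$ are therefore related by $u'=cu+c'z^\nu$ with a unit $c$. Hence $u\otimes u\mapsto z^ND'(s,0)$ is a well defined map $\OO_Q(-2\delta-2e)\to\OO_Q(N)$, and $\sum c_p=\delta(2\delta+2e+N)$. By Lemma~\ref{L2}\,(iv), if $j+\nu<k$ then
$$\deg\cA_{j+\nu}-\deg\cB_j\ge\delta(\nu+\delta+e)-\tfrac12\sum c_p>0.$$
The local sections $h_0+uh_1$ with $z^{j+\nu}\mid h_0$ and $z^j\mid h_1$ form a subsheaf of $\cF_k/z^k\OO_Y$, again because $(u,z^\nu)$ is intrinsic. Its graded pieces are $\cB_{j'}$ for $j\le j'<j+\nu$ and $\cI_{j'}$ for $j'\ge j+\nu$. All of them have $H^1=0$, so the section lifts.
\end{proof}

\noindent{\em Proof of Theorem~\ref{T1}.}
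By (\ref{gain}) with $\delta=1$ we have $h^0(\cI_j)=h^0(\cA_j)+h^0(\cB_j)$. The series of the $\mm$-adic filtration is
$$\frac{t+\dots+t^e}{(1-t)^2}+\sum_{0\le n\le j}t^j+\sum_{0\le n<j-e}t^j.$$
Let $N$ be odd and $j<k$. By (\ref{deg}), $h^0(\cA_j)$ counts the $n$ with $0\le n\le j$ and $k\le j+\min(j,\beta_0(n))$. Likewise $h^0(\cB_j)$ counts the $n$ with $0\le n<j-e$ and $k\le j+\min(j+N,\beta_1(n))$. By Lemma~\ref{L3}, the number $\dim\OO_{V,0}/F_k$ is therefore the sum of the first $k$ coefficients of the stated series. For even $N$ the same count multiplies the last sum by $t^{N/2}$. $\Box$

\section{Dependence on the resolution graph}

\begin{theorem}\label{T2}
Let $C$ be of type {\rm (a)}, {\rm (b)} or {\rm (c)}. Then two singularities with tangent cone $C$ and the same resolution graph have the same series $P_V(t)$.
\end{theorem}

\begin{lemma}\label{L4}
In the situation of Section~1 the graph determines $N$. For odd $N$ it also determines the set of leaves with the numbers $\langle\ell,\ell'\rangle$ and $b_\ell$.
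\end{lemma}

\begin{proof}
The components $E$ which dominate components of $C$ are those with $E\cdot\sum m_{E'}E'<0$. One of them has multiplicity 2 exactly when $N$ is odd. By adjunction, the graph determines the order along each $E$ of a generator $\omega$ of the dualizing module of $V$. Up to a unit, $\omega=z^{2-d}\,ds\wedge dz/u$. Its order is $2-d$ over $C'$. Over $Q$ it is $2-d-N/2$ for even $N$ and $5-2d-N$ for odd $N$. This determines $N$.

Let $N$ be odd and let $E_0$ be the component over $Q$. Remove the vertices of multiplicity one from the graph, and let $\Gamma_0$ be the connected component of $E_0$. An {\em end} is an edge joining $\Gamma_0$ to a removed vertex. Regard $\Gamma_0$, with the ends as pendant edges, as an electrical network in which an edge $EE'$ has conductance $m_Em_{E'}$. Let $U(\eta,\eta')$ be the potential at the tip of the end $\eta'$ when a unit current enters at the tip of $\eta$ and $E_0$ is grounded. These numbers do not change under blow-ups, since $\frac1{mm'}=\frac1{m(m+m')}+\frac1{m'(m+m')}$.

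At $p\in Q$ take an embedded resolution of $zsD=0$ which contains the divisors of all leaves, and in which the components of odd multiplicity in $D$ are disjoint. Its normalized double cover resolves $W_p$. The exceptional divisors in the plane on which $z$ has order one are those of the discs. So the components of multiplicity one upstairs are those over the discs with even $w(D)$. Hence the part of $\Gamma_0$ over $p$ is the preimage of the part of the plane tree which is reached from $z=0$ without meeting a leaf. For $p\in C'$ this part lies in the region $\ord s<\rho\ord z$, where $Y$ and $W_p$ have the same arcs by the proof of Lemma~\ref{L1}. Thus every leaf gives either one end or two ends exchanged by the involution.

Let $\phi=s-\psi$ with $\psi$ general in a leaf $\ell$ at $p$. The divisors of $\phi$ and $z$ have intersection number zero with each $E$ over $p$. This says that the function $v_E(\phi)/m_E$, extended by zero away from $p$, is harmonic on $\Gamma_0\setminus\{E_0\}$; here $v_E$ is the order along $E$. At a tip $E$ over a leaf $\ell'$ its value is $\langle\ell,\ell'\rangle$. The current entering there is the order of the pole of $\phi/z^{\langle\ell,\ell'\rangle}|_E$ at the corresponding node. It is zero for $\ell'\ne\ell$, and the total current over $\ell$ is 2.

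Consequently $2U(\eta,\eta')=\langle\ell,\ell'\rangle$ for ends over different leaves $\ell,\ell'$. If $\ell$ has one end, then $2U(\eta,\eta)=n_\ell$. If it has two, then $U(\eta,\eta)+U(\eta,\eta')=n_\ell$. In the last case consider the disc of depth $n_\ell-1$ containing $\ell$ (the curve $z=0$ if $n_\ell=1$). Its divisor is a branch curve of the cover. So $\eta$ and $\eta'$ are joined to it, and to the rest of the network, through one common edge. This gives
$$(n_\ell-1)/2<U(\eta,\eta')<U(\eta,\eta),$$
and so $2U(\eta,\eta')\notin\ZZ$. Hence $U$ shows which ends belong to the same leaf, and it determines all $\langle\ell,\ell'\rangle$. Finally, $\omega$ has order $2-d+n_\ell-b_\ell$ over $\ell$, which gives $b_\ell$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{T2}.}
Type (a) is \cite[Theorem~2]{EG2}. Type (b) follows from Theorem~\ref{T1} and Lemma~\ref{L4}. For type (c) we use Lemmas~\ref{L3} and \ref{L4}. We have $h^0(\cI_j)=h^0(\cA_j)+h^0(\cB_j)$, which is determined by the graph, unless $N$ is odd, $\deg\cA_j\ge0$ and $\deg\cB_j\le-2$. In that case at most two points carry leaves, by (\ref{gain}). By Lemma~\ref{L2}\,(ii) and (iii), $\cI_j$ is given at such a point by the ideal
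$$\mm_p^{\alpha_{0,p}(k-j)}+u\,\mm_p^{\alpha_{1,p}(k-j)}\subset\OO_{C,p},$$
which does not depend on the coordinates. Elsewhere $\cI_j=\OO_C(j)$. The projective automorphisms of a smooth conic act doubly transitively on it. So $h^0(\cI_j)$ is again determined by the graph. $\Box$

\section{The other tangent cones}

Call a family $f_\lambda$, $\lambda\in(\CC,0)$, of isolated singularities {\em equisingular} if it has a simultaneous resolution on which $\mm$ defines a divisor with relative normal crossings. All members then have the same resolution graph. In this section $F_k(f)$ denotes the preimage of $F_k$ in $\OO_{\CC^3,0}$, and ``general'' means outside countably many proper subvarieties. An arc is {\em smooth} if $\mm$ has order one on it.

\begin{theorem}\label{T3}
If $C$ is not of type {\rm (a)}, {\rm (b)} or {\rm (c)}, there is an equisingular family $V_\lambda$ with tangent cone $C$ such that $P_{V_\lambda}(t)\ne P_{V_0}(t)$ for all small $\lambda\ne0$.
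\end{theorem}

We need three lemmas. The first one produces equisingular families.

\begin{lemma}\label{L5}
Let $f$ be a general element of a finite-dimensional space of polynomials generating an $\mm$-primary ideal $I$. Suppose that, on the blow-up of $\CC^3$, a polynomial $\Psi$ is integral over $I$ near a compact set $K\subset\PP^2$. Then $f+\lambda\Psi$ has a simultaneous resolution as above over a neighbourhood of $K$.
\end{lemma}

\begin{proof}
Take a log resolution of $\mm I$. By Bertini's theorem, $f$ is a section of the invertible sheaf generated by $I$ whose zero set is smooth and transversal to the exceptional divisor. Over $K$, the function $\Psi$ is a section of the same sheaf, and transversality is an open condition.
\end{proof}

The second lemma allows us to add components to the tangent cone.

\begin{lemma}\label{L6}
Let $\varphi_\lambda$ be a family of isolated singularities with tangent cone $C_1$. Let $C_2=\{\chi=0\}$ be a divisor with no component in common with $C_1$, and put $d=\deg(C_1+C_2)$. Let $G_\lambda$ be the ideal of functions of order $\ge k$ on those smooth arcs of $\{\varphi_\lambda=0\}$ whose direction is not in $C_2$. Suppose that, for small $\lambda\ne0$, the codimension of $G_\lambda$ is greater than that of $F_k(\varphi_0)$.

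Let $\Theta$ be a general form of degree $M$, where $M-d$ is large and divisible by the multiplicities of $C_2$. Then the series of $f_\lambda=\chi\varphi_\lambda+\Theta$ for small $\lambda\ne0$ differs from that of $f_0$.
\end{lemma}

\begin{proof}
Let $g$ be the reduced equation of $C_2$ and let $e=\deg g$. Multiplication by $g$ embeds $\OO_{\CC^3,0}/\mm^k$ into $\OO_{\CC^3,0}/\mm^{k+e}$. So it suffices to prove
$$gF_k(\varphi_0)\subset F_{k+e}(f_0),\qquad F_{k+e}(f_\lambda)\subset gG_\lambda+\mm^{k+e}.$$
By Greenberg's theorem \cite{G}, for large $M$ every arc with $\ord\chi\varphi_0\ge M$ agrees to order $k+e$ with an arc on $\chi\varphi_0=0$. This gives the first inclusion.

At a general point of a component of $C_2$ of multiplicity $m$, the blow-up of $\{f_\lambda=0\}$ is $\xi^m=z^{M-d}\cdot{\rm unit}$. So it contains a smooth arc which agrees to high order with the line in this direction. Hence every element of $F_{k+e}(f_\lambda)$ has the form $gh$ modulo $\mm^{k+e}$.

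Let $\mu$ be the Milnor number of $\varphi_0$. The Jacobian ideal of $\varphi_\lambda$ contains $\mm^\mu$. So on each arc used to define $G_\lambda$, some partial derivative of $f_\lambda$ has order $\le\mu+\deg\chi$, whereas $f_\lambda$ has order $\ge M$. By Hensel's lemma this arc agrees to order $k+e$ with an arc on $f_\lambda=0$. Since $g$ has order $e$ on it, $h\in G_\lambda$.
\end{proof}

Given a resolution, call $h\in F_k$ {\em extremal} if the strict transform of $\{h=0\}$ meets only components $E$ with $m_E=1$ and $v_E(h)=k$.

\begin{lemma}\label{L7}
Let $f_\lambda$ be equisingular and let $h\in F_k(f_0)$ be extremal. Then $F_k(f_\lambda)$ is defined by the smooth arcs alone. Moreover, one of the following holds:

{\rm (i)} for all small $\lambda\ne0$, $F_k(f_\lambda)$ has greater codimension than $F_k(f_0)$;

{\rm (ii)} along a sequence of non-zero $\lambda\to0$ there are extremal $h_\lambda\in F_k(f_\lambda)$ with $h_\lambda\to h$ and $v_E(h_\lambda)=v_E(h)$ for all $E$.
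\end{lemma}

\begin{proof}
Let $h'\ne0$ have order $\ge k$ on the smooth arcs of $V_\lambda$. Write $\sum(v_E(h')-v_E(h))E=A^+-A^-$ with effective cycles without common components. The strict transform of $h$ meets no component of $A^-$. Hence $(A^+-A^-)\cdot A^-\le0$, and $A^-=0$ by negative definiteness. Thus $v_E(h')\ge v_E(h)\ge k$ for all $E$.

Any limit of the spaces $F_k(f_\lambda)/\mm^k$ lies in $F_k(f_0)/\mm^k$. If (i) fails, some limit is the whole space, so $h$ is a limit of elements $h_\lambda\in F_k(f_\lambda)$. Semicontinuity gives $v_E(h_\lambda)\le v_E(h)$, hence equality. The strict transforms of $h_\lambda$ and $h$ then have the same intersection numbers with all $E$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{T3}.} We distinguish four cases.

\medskip\noindent{\bf Case 1: $C$ has a component $Q=\{q=0\}$ of multiplicity $m\ge3$.}
Write $C=mQ+C_2$ and take general coordinates $x,y,z$. For $n\ge\max(3,\deg Q)$ and general $c_1,c_2$ put
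$$\varphi_\lambda=q^m+c_1yz^{mn}+c_2y^{mn+m+1}+\lambda\,qz^{mn-n+1}.$$
On every arc of $\varphi_0=0$ we have $\ord q\ge3$. If $\ord y\le2$, the second and third terms have different orders, both congruent to $\ord y$ modulo $m$. This is impossible, since their sum is $-q^m$. So $F_3(\varphi_0)\supset(q,y)+\mm^3$.

The lines $q=y=0$ lie on $\varphi_\lambda=0$. Hence $G_\lambda\subset(q,y)+\mm^3$ for $k=3$. Tangent to each of these lines there is an arc with $z=\tau$, $q=\tau^{n+1}$ and $y=-\lambda\tau^2/c_1+\dots$. So $y\notin G_\lambda$ for $\lambda\ne0$, and Lemma~\ref{L6} applies.

It remains to show that $f_\lambda=\chi\varphi_\lambda+\Theta$ is equisingular. On the blow-up, near the points of $\PP^2$ with $q\ne0$, the function $qz^{mn-n+1}$ is divisible by $q^m$. Near the points with $y\ne0$, its $m$-th power is divisible by $q^m(yz^{mn})^{m-1}$. So Lemma~\ref{L5} applies outside small balls around the points $q=y=0$. At such a point put $w=q/z^n$ and $s=y/z$. The normalization of $Y_\lambda$ is
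$$w^m+z\,(c_1s+\lambda w+O(z))=0,$$
which together with the function $z$ is a trivial family. Choose the balls so that over their boundaries the resolution of Lemma~\ref{L5} is the normalization. Then the resolutions glue.

\medskip
From now on $C=2Q+C'$ with $Q+C'$ reduced. Let $q$ and $g$ be equations of $Q$ and $C'$, of degrees $\delta$ and $e$. We take $f_\lambda=f_d+\Phi_\lambda+\Phi'+\dots$, with forms $\Phi_\lambda$ and $\Phi'$ of degrees $d+1$ and $d+2$. The surfaces $Y_\lambda$ will be normal. Where $\Phi_\lambda\ne0$, the surface $Y_\lambda$ projects isomorphically to $\PP^2$ and $z=f_d\cdot{\rm unit}$. At a simple zero of $\Phi_\lambda$ on the smooth part of $Q\setminus C'$ it is $u^2=zs$. At a double zero it is $u^2=z(s^2+z)$ if $\Phi'$ is general. Near all such points the family is trivial.

\medskip\noindent{\bf Case 2: $\delta\ge3$.}
Let $\Phi_0=y^2\Psi$, where the linear form $y$ and the forms $\Psi$ and $\Phi'$ are general. Let $p_1,\dots,p_\delta$ be the zeros of $y$ on $Q$, and move $p_1$ along $Q$ off this line. A scheme of length $2\delta$ imposes independent conditions on forms of degree $d+1$. So $\Phi_0$ deforms to forms $\Phi_\lambda$ whose restrictions to $Q$ have double zeros at $p_1(\lambda),p_2,\dots,p_\delta$. The family is equisingular.

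Put $h=gy\Psi$, $j=\deg h$ and $k=j+1$. The form $h$ vanishes at the directions of all smooth arcs, so $h\in F_k(f_0)$. Its strict transform meets $C$ only at zeros of $\Phi_0$. Along $C'$ the order of $h$ is $k$. At a zero on $Q$, the curve $h/z^j=0$ has two smooth branches transversal to $z=0$, and $h/z^j$ has order one on the exceptional curves of the minimal resolution. So $h$ is extremal.

Suppose that (ii) of Lemma~\ref{L7} holds. Then $h_\lambda$ restricts to a section of $\OO_Q(j)$ whose divisor is that of $g$ plus the reduced zero set of $\Phi_\lambda$. Hence $g\Phi_\lambda/h_\lambda$ is a section of $\OO_Q(1)$ with divisor $p_1(\lambda)+p_2+\dots+p_\delta$. These points are not collinear, a contradiction.

\medskip\noindent{\bf Case 3: $\delta\le2$, and either (A) $Q$ is smooth and $C'$ is not transversal to it at a point $p$, or (B) $Q$ is a pair of lines meeting at $p$.}
In (B) let the lines be $L_1=\{x=0\}$ and $L_2=\{y=0\}$, and assume at first that $C'=0$. In local coordinates $(\xi,s)$ at $p$ we have $f_d=\xi^2g$, where in (B) we put $g=s^2$. Here $r=\ord g(0,s)\ge2$.

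Let $\fa=(\xi^2,g)$ if $g\in\mm_p^2$, and $\fa=(\xi^2)+g\,\mm_p$ otherwise. The function $\psi=\xi s^{r-1}$ is not in $(\xi^2,g)$, because $s^{r-1}\notin(\xi,g)$. If $g\in\mm_p^2$, write $g=s^r\cdot{\rm unit}+\xi g_1$ with $g_1\in\mm_p$. This shows that $\mm_p\psi\subset\mm_p\fa$, so $\psi$ is integral over $\fa$.

\smallskip{\em The family.} We take $\Phi_\lambda=\Phi_0+\lambda\Psi$ and $\Phi'$ general. In (A), the scheme defined by $\fa$ lies in a complete intersection of degrees $2\delta$ and $e+1$, so its ideal sheaf is $d$-regular. Let $\Phi_0$ be a general form of degree $d+1$ in $\fa$, and choose $\Psi\equiv\psi$ modulo $\fa$. On $Q\setminus\{p\}$ the form $\Phi_0$ has only simple zeros, and at least $\delta(2\delta+1)-1$ of them.

In (B) let $\Psi=xyz^3$ and $\Phi_0=Ax^2+By^2$. Here $A$ and $B$ are cubic forms, general subject to the condition that $B|_{L_1}$ has a double zero at a fixed general point. Apart from $p$, the form $\Phi_0$ has one double and one simple zero on $L_1$, and three simple zeros on $L_2$.

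In both cases let $\Sigma$ be the set of simple zeros of $\Phi_0$ on $Q\setminus\{p\}$. Near $p$ the surface $Y_\lambda$ is
\begin{equation}\label{loc}
cz^2+z\Phi_\lambda+\xi^2g=0,\qquad c\ \mbox{a unit}.
\end{equation}
As $\Phi_\lambda\in\mm_p^2$, no smooth arc has direction $p$.

\smallskip{\em Equisingularity.} If $g\in\mm_p^2$, it follows from Lemma~\ref{L5}. Otherwise use $(g,s)$ as coordinates. After rescaling by units we have $\xi=g-s^r$ and $\Phi_\lambda=A_\lambda\xi^2+B_\lambda g+\lambda s^{2r-1}$, where $B_\lambda\equiv\beta s$ modulo $(g,s^2)$ and $\beta\ne0$. The discriminant $\Phi_\lambda^2-4c\xi^2g$ of (\ref{loc}) has three smooth branches:
\begin{itemize}
\item for $r=2$: $g=\sigma s^2+\dots$, where $(\beta\sigma+\lambda)^2=4c(p)(\sigma-1)^2\sigma$;
\item for $r\ge3$: $g=\beta^2s^2/4c(p)+\dots$, and $g=\sigma s^{2r-2}+\dots$, where $(\beta\sigma+\lambda)^2=4c(p)\sigma$.
\end{itemize}
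For small $\lambda$ the roots $\sigma$ are distinct, and different from 1 if $r=2$. So after $2r-2$ blow-ups along $g=0$, the discriminant and $\xi=0$ give a divisor with relative normal crossings. This yields a simultaneous resolution of the double cover. The divisor of $z$ needs checking only near the strict transform of $g=0$. There put $g=s^{2r-2}\sigma$ and $z=s^{2r-1}\zeta$. Equation (\ref{loc}) becomes
$$c\zeta^2+\zeta(\beta\sigma+\lambda+O(s))+\sigma\cdot{\rm unit}=0.$$
So $(s,\zeta)$ are coordinates, and $z$ is a monomial in them.

\smallskip{\em An extremal function.} Near $p$ write $\Phi_0=A\xi^2+Bg$ and put $\gamma=g+zA$. On $Y_0$ we have $(\xi^2+zB)\gamma=(AB-c)z^2$, and $AB-c$ is a unit. Hence $\gamma$ has divisor $2G$, where $G$ is the part of $C$ given by $g=0$.

Define an invertible ideal $\cN$ near $Q\subset Y_0$, generated at $p$ by $z^j\gamma^2$, as follows. In (A) it is generated by $z^js^4$ at the points of $\Sigma$ (in the coordinates $u^2=zs$) and by $z^jg^4$ elsewhere. We take
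$$j=(4\delta e-2r+4|\Sigma|)/\delta,\qquad k=j+4.$$
In (B) we take $j=52$ and $k=76$. The generator is $z^{52}$ along $L_1$ and $z^{52}s^{24}$ at the two zeros on $L_1$. It is $z^{56}$ along $L_2$ and $z^{56}s^{20}$ at the three zeros on $L_2$. In both cases $\cN$ has degree zero on each component of $Q$; in (B) the degrees are $52-4-48$ and $56+4-60$. Thus $\cN|_Q\cong\OO_Q$.

Let $\cM$ be $\cN+(u/s)\cN$ at the points of $\Sigma$ and $\cN$ elsewhere. Its sections have order $\ge k$ on smooth arcs by construction, and on the other arcs because $2j\ge k$. So $\cM$ maps onto a subsheaf $\cM'$ of $\cF_k/z^k\OO_Y$, supported on $Q$, and $\cM'$ maps onto $\cN|_Q$. The restriction of $\cM$ to $2Q$ is an extension of $\OO_Q$ by $\OO_Q(-\delta)(\Sigma)$. Hence the kernel of $\cM'\to\cN|_Q$ is filtered by sheaves with finite support and by quotients of $\OO_Q(i+1)$ and $\OO_Q(i-\delta)(\Sigma)$, $i\ge0$. All these have $H^1=0$; in (B) the lowest bidegree is $(-1,1)$. So a generator of $\cN|_Q$ lifts to some $h\in F_k(f_0)$.

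At $p$, and at the points of $Q$ where $\Phi_0\ne0$, the function $z^k$ is a non-unit multiple of the generator of $\cN$. So $h$ generates $\cN$ there, and its strict transform avoids these points. Over the other zeros take the minimal resolution. There $z/s$, and over $\Sigma$ also $u/s$, vanishes on the components of multiplicity 2, so the strict transform of $h$ avoids these components. On the rest of the exceptional set $h/z^k$ is holomorphic. Therefore $h$ becomes extremal after adding a general form of degree $k$.

\smallskip{\em It does not deform.} Suppose that (ii) of Lemma~\ref{L7} holds. Then $h_\lambda/z^j$ has divisor $4G$ in a neighbourhood of $p$ of fixed size. The complements of $C$ in these neighbourhoods form a topologically trivial family. The winding numbers of $h_\lambda/z^j$ along loops in them equal those of $h/z^j=\gamma^2\cdot{\rm unit}$, so they are even. Hence $h_\lambda/z^j=\theta^2$, where $\theta$ has divisor $2G$ and has order $r$ on the curve $\xi=z=0$.

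By (\ref{loc}) we can write $\theta=\theta_0+z\theta_1$ with $\theta_i\in\CC\{\xi,s\}$. At general points of $G$ we have $z\equiv-\xi^2g/\Phi_\lambda$ and $\theta\equiv0$ modulo $g^2$. Thus $\theta_0=g\theta_2$ and $\theta_2\Phi_\lambda\equiv\xi^2\theta_1$ modulo $g$. The order of $\theta$ on $\xi=z=0$ shows that $\theta_2$ is a unit. So $\Phi_\lambda$, and hence $\psi$, lies in $(\xi^2,g)$, a contradiction.

Finally, in (B) with $C'\ne0$, apply Lemma~\ref{L6} to the family just constructed and to $C_2=C'$. Its hypothesis holds by Lemma~\ref{L7}, as no smooth arc has its direction in $C'$. The new family is equisingular by Lemma~\ref{L5}.

\medskip\noindent{\bf Case 4: $Q$ is a smooth conic and $C'\ne0$ is transversal to it.}
Choose coordinates such that $q=xz-y^2$ and $C'$ passes through $p_0=(0:0:1)$ with tangent $y=0$. Let $p_i=(s_i^2:s_i:1)$, where $s_1$ and $s_3$ are general and $s_2=\lambda-s_1$. Choose $\Phi_\lambda$ cutting out $p_0+p_1+p_2+(2e+7)p_3$ on $Q$ and tangent to $C'$ at $p_0$. Choose $\Phi'=\Phi'_\lambda$ general at $p_0$, and such that at $p_3$ the coefficient of $z^2$ in $D$ has a zero of order exactly two. Add a general form of degree $d+3$. We are in the situation of Section~1 with $N=1$.

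At $p_3$ we have $D'=c_0s^{2e+7}+c_1zs^2+c_2z^2$ with units $c_i$. The curves $zD'=0$ are equisingular, and there are no leaves. At $p_0$ the factorization used in Case~3 gives the equation $(\xi^2+z)s=z^2$. Here there are two leaves, with $n_\ell=b_\ell=2$ and $\langle\ell,\ell'\rangle=1$. At $p_1$, $p_2$ and the other points of $Q\cap C'$ there is one leaf, with $n_\ell=b_\ell=1$. So the family is equisingular, and Lemma~\ref{L3} applies. The sheaves $\cI_j$ depend on $\lambda$ only through the position of $p_2$, and each $h^0(\cI_j)$ is upper semicontinuous. It suffices to find one that jumps.

Take $j=6e+5$ and $k=j+6$. On $2Q$ the sheaf $\cI_j$ is given by the ideal $(g^4)$ at $p_0$, by $\mm_{p_i}^6$ at $p_1$ and $p_2$, and by $(g^6)$ elsewhere. We have $\deg\cA_j=0$, and $h^0(\cB_j)$ is constant. So we have to decide when $\cI_j$ has a section which is non-zero on $Q$.

The sections of $\cI_j$ are the quotients $g^6\Xi/y^2$, where $\Xi$ is a form of degree 7 which on $2Q$ lies in $\mm_{p_1}^6$, in $\mm_{p_2}^6$, and in $(y^2)$ at $p_\infty=(1:0:0)$. Let $l=x-\lambda y+s_1s_2z$ be the equation of the line $p_1p_2$. If $\Xi|_Q\ne0$, then $\Xi|_Q=l^6z$ up to a constant. The conditions at $p_1$ and $p_2$ then say that $\Xi\equiv l^5(lz+cq)$ modulo $q^2$ for some $c\in\CC$. At $p_\infty$, in the chart $x=1$, we have
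$$lz+cq\equiv q\,(1+c-\lambda y)\quad\mbox{modulo }(y^2,q^2).$$
So such a section exists if and only if $\lambda=0$.

\smallskip
The four cases cover all $C$ which are not of type (a), (b) or (c). $\Box$

\section{Singularities of Arnold's lists}

A non-reduced cubic form is equivalent to $x^2y$ or to $x^3$. An isolated singularity with 3-jet $x^2y$ can be written as $f=x^2y+2x\,a(z)+b(y,z)$, see \cite{Ar}. For the normal forms $V_{1,p}$ ($p\ge0$) and $V^\#_{1,p}$ ($p\ge1$) of \cite{Ar}, the curve $a^2-yb=0$ consists of three smooth branches and an $A_{p+1}$ singularity, with no common tangents.

\begin{theorem}\label{T4}
{\rm (i)} Let $V$ have 3-jet $x^2y$, and let $W$ be the double point $u^2=a^2-yb$. Then
$$P_V(t)=P_W(t)+\frac{t}{(1-t)^2}.$$

{\rm (ii)} For $V_{1,p}$ and $V^\#_{1,p}$, with $r=\lfloor p/2\rfloor$,
$$P_V(t)=\frac{1-t^3}{(1-t)^3}-\frac1{1-t}\Big(\sum_{i\ge1}t^{4i-1+\lceil\frac{2i}{p+1}\rceil}+\sum_{i\ge0}t^{4i+2+\lceil\frac{2(i-r)}{p+1}\rceil}\Big).$$
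In particular $\lim_{t\to1}(1-t)^2P_V(t)=(5p+8)/(2p+3)$, so different $p$ give different series.

{\rm (iii)} The triple line is the only tangent cone of degree at most 3 for which the series is not determined by the resolution graph.
\end{theorem}

\begin{proof}
(i) On the blow-ups, $D=(a^2-yb)/z^4$ for $V$ and $D=(a^2-yb)/z^2$ for $W$, up to units. So $V$ and $W$ have the same leaves, while $N$ and $b_\ell$ are greater for $W$ by 2 and 1 respectively. Now compare Theorem~\ref{T1} for $e=1$ and $e=0$.

(ii) Here $N=1$. The smooth branches give three leaves with $n_\ell=b_\ell=1$. The $A_{p+1}$ singularity gives one leaf if $p$ is odd, and two leaves with $\langle\ell,\ell'\rangle=r$ if $p$ is even. For these, $n_\ell=b_\ell=r+1$. Hence for $i\ge1$
$$\alpha_0(i)=3i+\Big\lceil\frac{2i}{p+1}\Big\rceil,\qquad\alpha_1(i)=3(i-1)+\Big\lceil\frac{2(i-1-r)}{p+1}\Big\rceil.$$
As $\beta_\eps(n)\le n+\eps$, both minima in Theorem~\ref{T1} equal $\beta_\eps(n)$. Since $\alpha_\eps(i)$ is the number of $n$ with $\beta_\eps(n)<i$, the sequences $n+\beta_\eps(n)$ ($n\ge0$) and $i-1+\alpha_\eps(i)$ ($i\ge1$) partition $\ZZ_{\ge0}$ (this is the observation of Lambek and Moser \cite{LM}). Summing over $j$ gives the formula.

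(iii) This is a special case of Theorems~\ref{T2} and \ref{T3}.
\end{proof}

\begin{thebibliography}{EG2}

\bibitem[Am]{Am} O.~Amini: Logarithmic tree factorials. arXiv:1611.02142.

\bibitem[Ar]{Ar} V.~I.~Arnold: Local normal forms of functions. Invent. Math. {\bf 35} (1976), 87--109.

\bibitem[Bh]{Bh} M.~Bhargava: $P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings. J. Reine Angew. Math. {\bf 490} (1997), 101--127.

\bibitem[CHR]{CHR} S.~D.~Cutkosky, J.~Herzog, A.~Reguera: Poincar\'e series of resolutions of surface singularities. Trans. Amer. Math. Soc. {\bf 356} (2004), 1833--1874.

\bibitem[EG1]{EG1} W.~Ebeling, S.~M.~Gusein-Zade: A filtration defined by arcs on a variety. arXiv:math/0303331.

\bibitem[EG2]{EG2} W.~Ebeling, S.~M.~Gusein-Zade: On the arc filtration for the singularities of Arnold's lists. arXiv:math/0309243.

\bibitem[G]{G} M.~J.~Greenberg: Rational points in Henselian discrete valuation rings. Publ. Math. IH\'ES {\bf 31} (1966), 59--64.

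\bibitem[LM]{LM} J.~Lambek, L.~Moser: Inverse and complementary sequences of natural numbers. Amer. Math. Monthly {\bf 61} (1954), 454--458.

\bibitem[N]{N} A.~N\'emethi: Poincar\'e series associated with surface singularities. In: Singularities I, Contemp. Math. {\bf 474} (2008); arXiv:0710.0987.

\end{thebibliography}

\end{document}
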